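\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title{Approximate Waring decomposition below the generic rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
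A general form of degree $d$ in $n+1$ variables is not a sum of fewer than $\binom{n+d}{d}/(n+1)$ powers of linear forms, nor a limit of such sums. We show that fewer powers suffice if an extremely small error is allowed, and that they can be found efficiently. For fixed $d\ge 13$ and large $n$, a randomized polynomial-time algorithm approximates every complex form by a form of strictly subgeneric rank, with relative error $2^{-L}$ for any $L\le n^{d/12-1}$. The fraction of the terms that is saved is at least $1/(n^2L)$, and no method can save more than $O(1/L)$. In particular, proper secant varieties of Veronese varieties pass within a stretched-exponentially small distance of every point.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the following problem: given a polynomial and a precision, how short a sum of powers of linear forms represents it to that precision, and can such a sum be found in polynomial time?

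Let $V$ be a Hermitian vector space of dimension $m=n+1$. We identify the space $S^dV$ of symmetric tensors with the space of forms of degree $d$ in an orthonormal basis of $V$. It has dimension $N=\binom{n+d}{d}$, and it inherits from $V^{\otimes d}$ the Frobenius (or Bombieri--Weyl) norm. The \emph{rank} of $f\in S^dV$ is the least length of a \emph{Waring decomposition}
\[
f=\sum_{i=1}^r c_iv_i^d,\qquad c_i\in\CC,\ v_i\in V.
\]
Each term depends on $m$ parameters, so a general form has rank at least $N/m$. For $d\ge5$ its rank is $\lceil N/m\rceil$, by the Alexander--Hirschowitz theorem. This number is the \emph{generic rank}. The output of a numerical method is an approximate decomposition, that is, an inequality
\begin{equation}\label{eq:approx}
\Big\|f-\sum_{i=1}^r c_iv_i^d\Big\|\le 2^{-L}\|f\|.
\end{equation}

\begin{remark}
Throughout, $d$ is fixed. The constants implied by $O(\cdot)$ and $\asymp$, including those in exponents, depend only on $d$.
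\end{remark}

Our main results are Algorithm~\ref{alg:main} and Theorem~\ref{thm:main}. For $d\ge13$, $n$ large and $1\le L\le n^{d/12-1}$, the algorithm achieves \eqref{eq:approx} for \emph{every} $f$, in expected polynomial time, with
\begin{equation}\label{eq:main}
r\le\Big(1-\frac1{n^2L}\Big)\frac{N}{n+1}.
\end{equation}
Thus the generic rank can be reached, and passed, while the number of correct bits grows like a power of the size of the input. The dependence on $L$ is the right one: by Proposition~\ref{prop:limit}, the statement is false for almost all $f$ if $1/n^2$ is replaced by the constant $\log_2(16d)$.

A small example shows how a parameter count can be beaten. Consider the map
\begin{equation}\label{eq:toy}
(t_1,\dots,t_T)\longmapsto\Big(\frac{t_1^2-1}{\varepsilon},\dots,\frac{t_T^2-1}{\varepsilon},\ \sum_{j=1}^T2^{-j}t_j\Big).
\end{equation}
Its image is a hypersurface. Given $(c_1,\dots,c_T,x)\in[-1,1]^{T+1}$, the first $T$ coordinates are matched exactly by $t_j=s_j\sqrt{1+\varepsilon c_j}$, whatever the signs $s_j=\pm1$. Choosing the signs one after the other, we also get
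\begin{equation}\label{eq:digits}
\Big|x-\sum_{j=1}^T s_j2^{-j}\Big|\le2^{-T}.
\end{equation}
So the hypersurface passes within $2^{-T}+\varepsilon$ of every point of the cube. \emph{The signs cost no parameters, and together they do the work of one.}

We reproduce this example inside a secant variety. A sign is carried by a \emph{switch}, an explicit configuration of points on three or six lines, near which two branches of decompositions meet. Many switches in a small space $U$ approximate all the forms in a tiny ball of $S^dU$, with fewer than $\dim S^dU$ parameters. To move the ball to the origin, we add copies of this construction whose centers cancel. This yields a linear space of well approximated forms in $S^dV$. Finally, random translates of that space fill $S^dV$ with very little waste.

The algorithms of Oeding and Ottaviani \cite{OO}, based on Koszul flattenings and eigenvectors of tensors, were our starting point. They decompose forms of small rank, and they reach the generic rank for binary forms of odd degree, ternary quintics and quaternary cubics. Galuppi and Mella \cite{GM} later proved that these are the only cases in which a general form has a unique decomposition. Koszul flattenings have been pushed further for tensors of order three \cite{KMW}. However, the rank of a matrix depending linearly on $f$ cannot certify Waring ranks beyond $O(n^{\lfloor d/2\rfloor})$ \cite{EGOW}, whereas the generic rank has order $n^{d-1}$. Moment matrix extension \cite{BCMT}, generating polynomials \cite{Nie1} and homotopy continuation \cite{HOOS} do apply at the generic rank, but we know of no polynomial bound on their cost there.

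Oeding and Ottaviani also proposed studying approximation by tensors of lower rank. Nie \cite{Nie2} gives an algorithm for tensors that are already close to a tensor of low rank. Erg\"ur, Rebollo Bueno and Valettas \cite{ERV} bound the approximate rank of an arbitrary real form by a quantity proportional to the inverse square of the error, measured in $L_p$ norms on the sphere. For exact decompositions, Blekherman and Teitler \cite{BT} show that twice the generic rank always suffices. Buczy\'nski and Micha\l ek \cite{BM} bound the maximal rank of tensors of order three by perturbing a decomposition of zero with surjective differential. We also perturb a decomposition of zero. A surjective differential is impossible below the generic rank, and our gain comes from the second-order terms.

Two of our tools are borrowed. One is the stationarity lemma of \AA dlandsvik \cite{Ad}, Nenashev \cite{Nen}, and Blomenhofer and Casarotti \cite{BC}. The other is the leave-one-out resolvent method of random matrix theory \cite{BS}. The use of binary digits to beat a parameter count has a precedent in the approximation theory of neural networks \cite{Yar}.

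We do not obtain an \emph{exact} decomposition of generic length in polynomial time, and we do not treat degrees below $13$. The result is asymptotic in $n$, and the terms we produce are very large and nearly cancel. We make no claim of practical efficiency.

The article is organized as follows. Section~\ref{sec:classical} recalls what counting parameters gives, and proves the limit on approximation. Section~\ref{sec:switch} constructs the switches. Section~\ref{sec:linear} builds linear spaces from them and proves the main theorem. Section~\ref{sec:equations} gives a consequence for equations of secant varieties, and Section~\ref{sec:bits} bounds the running time.

\section{Classical bounds for tensor decomposition: counting parameters}\label{sec:classical}

\subsection{The generic rank}
Let $\sigma_r\subset\PP(S^dV)$ be the closure of the set of forms of rank at most $r$. It is the $r$-th secant variety of the Veronese variety, and $\dim\sigma_r\le rm-1$.

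\begin{theorem}[\cite{AH}]
If $d\ge5$, then $\dim\sigma_r=\min(rm,N)-1$.
\end{theorem}

We use this theorem only to interpret our results. The proofs need the following less precise but more flexible statement.

\subsection{Sums of general translates}

\begin{lemma}[{\cite[Section 3]{BC}}]\label{lem:translates}
Let $H$ be an irreducible $\GL(U)$-module and let $E\subset H$ be a subspace of dimension $e\ge1$. For general $\gamma_1,\dots,\gamma_h\in\GL(U)$, the sum $\gamma_1E+\dots+\gamma_hE$ is direct if $h\le \dim H/e-e$, and equals $H$ if $h\ge\dim H/e+e$.
\end{lemma}

\begin{proof}
We recall the argument. Let $H_j$ be a sum of $j$ general translates and let $b_j=\dim(E\cap H_j)$. Suppose that $b_j=b_{j+1}>0$. Exchanging the translates one at a time shows that $E\cap H_j$ does not depend on their general choice. Fix $x\ne0$ in this space. Since $x$ lies in a general $H_j$, so does a general translate of $x$. These translates span $H$, so $H_j=H$.

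Let $j_0$ be the first index with $b_{j_0}>0$. The sum $H_{j_0}$ is direct. From $j_0$ on, $b_j\le e$ increases strictly until $H_j=H$, so $H_{j_0+e}=H$. Hence $j_0e\le\dim H\le(j_0+e)e$, which gives both claims.
\end{proof}

\subsection{Limits of approximation}
The next bound is a standard estimate for the volume of a tube, in the style of \cite{BP}.

\begin{proposition}\label{prop:limit}
Let $1\le r\le\big(1-\frac{\log_2(16d)}{L}\big)\frac Nm$. The points $[f]\in\PP(S^dV)$ for which \eqref{eq:approx} has a solution have unitarily invariant probability at most $(16d)^{-N}$.
\end{proposition}

\begin{proof}
Measure distances by the sine of the angle, and put $\varepsilon=2^{-L}$. The points in question lie within $\varepsilon$ of $\sigma_r$. Let $a=\dim\sigma_r$. Since $\sigma_r$ is parametrized by forms of degree $d$, B\'ezout's theorem gives $\deg\sigma_r\le d^a$.

Normalize the volume of $\PP^a$ to be $1$. Then $\sigma_r$ has volume $\deg\sigma_r$. By Lelong's inequality, its part within distance $\varepsilon/2$ of any of its points has volume at least $(\varepsilon/2)^{2a}$. A maximal $\varepsilon$-separated subset of $\sigma_r$ therefore has at most $d^a(2/\varepsilon)^{2a}$ points. The balls of radius $2\varepsilon$ about these points cover the $\varepsilon$-neighborhood of $\sigma_r$, and each has probability at most $(2\varepsilon)^{2(N-1)}$. The total is at most $(16d)^N\varepsilon^{2(N-rm)}\le(16d)^{-N}$.
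\end{proof}

\section{New methods for tensor approximation: switches}\label{sec:switch}

From now on $d\ge13$. Let $U$ have orthonormal basis $e_1,\dots,e_u$, with $u\ge5$. To a tuple $l=(l_1,\dots,l_k)\in U^k$ we attach a linear map and a bilinear map on $U^k$, both with values in $S^dU$:
\[
J(b)=d\sum_jl_j^{d-1}b_j,\qquad Q(a,b)=d(d-1)\sum_jl_j^{d-2}a_jb_j.
\]
They are the first two derivatives of $\sum_j l_j^d$. For $\xi,t\in\ker J$ and $y,b\in U^k$, Taylor's formula gives
\begin{multline}\label{eq:taylor}
\sum_j\big(l_j+\varepsilon^2\xi_j+\varepsilon^3(y_j+t_j)+\varepsilon^5b_j\big)^d\\
=\sum_jl_j^d+\varepsilon^3J(y)+\frac{\varepsilon^4}2Q(\xi,\xi)+\varepsilon^5\big(J(b)+Q(\xi,y+t)\big)+O(\varepsilon^6).
\end{multline}
Here the remainder is taken for fixed tuples. Replacing $(\xi,t)$ by $(-\xi,-t)$ changes the sign of $Q(\xi,y)$ and no other displayed term. This is the sign that we shall use.

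\subsection{One switch}
We need $J$ to have a kernel, but we cannot afford to lose the parameters in that kernel. In the following configuration they are all recovered by the term $Q(\xi,t)$.

\begin{lemma}\label{lem:switch}
There are $k_0=k_0(d)$, tuples $l,\xi,\nu\in U^{k_0}$ and a subspace $\Theta\subset\ker J$ containing $\xi$, all defined over $\QQ$, such that
\begin{enumerate}
\item the space $E=\im J+Q(\xi,\Theta)$ has dimension $k_0u$;
\item the forms $l_j^{d-1}$ are linearly independent;
\item the form $A=Q(\xi,\nu)$ does not belong to $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a graph on $\{1,2,3,4\}$ with some marked vertices. If $d$ is even, the edges are $12,13,14$ and only the vertex $1$ is marked. If $d$ is odd, all six edges are present and all vertices are marked. Put $q=\lfloor d/2\rfloor$. In both cases each edge has $d+1-2q$ marked ends, and each marked vertex is joined to the three other vertices.

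The tuple $l$ consists of the vectors $e_a$ with $a$ marked and, for each edge $ab$ with $a<b$, the \emph{interior points} $e_a+ie_b$, $1\le i\le q$. If there are $n_0$ marked vertices and $n_1$ edges, then $k_0=n_0+qn_1$.

Fix an edge $ab$. By Hermite interpolation on $\PP^1$, a basis of $S^d\langle e_a,e_b\rangle$ is given by the $2q$ forms $p^{d-1}e_a$, $p^{d-1}e_b$, where $p$ is an interior point of the edge, together with the $d$-th powers of its marked ends. Hence $\im J$ contains the sum $\cB$ of these spaces over all edges, and $\dim\cB=n_0+2qn_1$.

Let $a$ be marked and let $ab$ be an edge. Expanding $e_a^{d-1}e_b$ in the basis above gives a vector $\xi^{ab}\in\ker J$ with the following entries. At $e_a$ the entry is $e_b$ plus a multiple of $e_a$. At $e_b$, if $b$ is marked, it is a multiple of $e_b$. At the interior points of $ab$ it lies in $\langle e_a,e_b\rangle$. All other entries are zero. Let $\Theta$ be the span of the $\xi^{ab}$ and let $\xi$ be their sum. For $t=\sum t_{ab}\xi^{ab}$ we have
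\[
Q(\xi,t)\equiv d(d-1)\sum_{a\text{ marked}}\ \sum_{\substack{b<c\le4\\ b,c\ne a}}(t_{ab}+t_{ac})\,e_a^{d-2}e_be_c\pmod{\cB}.
\]
The three pairwise sums of three numbers can be prescribed arbitrarily. So $E$ is spanned by $\cB$ and the forms
\begin{enumerate}
\item[(a)] $p^{d-1}e_c$, with $p$ an interior point of an edge $ab$ and $c\notin\{a,b\}$;
\item[(b)] $e_a^{d-1}e_c$, with $a$ marked and $c\ge5$;
\item[(c)] $e_a^{d-2}e_be_c$, with $a$ marked and $b<c$ in $\{1,2,3,4\}\setminus\{a\}$.
\end{enumerate}

These forms are independent modulo $\cB$. Indeed, for an edge $ab$ and $c\notin\{a,b\}$, the monomials
\begin{equation}\label{eq:private}
e_a^{d-1-j}e_b^{j}e_c,\qquad 2\le j\le d-3,
\end{equation}
occur only in the $q$ forms $(e_a+ie_b)^{d-1}e_c$, with coefficients $\binom{d-1}{j}i^j$. As $d-4\ge q$, this coefficient matrix has rank $q$. The forms (b) and (c) are distinct monomials that occur in no element of $\cB$. Therefore
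\[
\dim E=(n_0+2qn_1)+qn_1(u-2)+n_0(u-4)+3n_0=k_0u.
\]
The forms $l_j^{d-1}e_5$ are among (a) and (b), which proves (2).

Finally, let $\nu$ have the entry $e_5$ at $e_1$ and zero elsewhere. Then $A$ is a nonzero multiple of $e_1^{d-2}(e_2+e_3+e_4+\alpha e_1)e_5$ for some scalar $\alpha$. It contains no monomial \eqref{eq:private}. If it belonged to $E$, it would thus lie in the span of $\cB$, (b) and (c). But the monomial $e_1^{d-2}e_2e_5$ does not occur there.
\end{proof}

We call this configuration, and its translates under $\GL(U)$, a \emph{switch}.

\subsection{Many switches}
We now fill $S^dU$ with switches up to a small codimension $g$. Their signs will approximate the $g$ missing coordinates, as in \eqref{eq:toy}.

\begin{proposition}\label{prop:gadget}
For every integer $T\ge1$ there are positive integers $u,k,g$ with
\[
u^{d-5}\asymp T,\qquad k\asymp u^{d-1},\qquad g\asymp u^2,\qquad \dim S^dU=ku+g,
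\]
tuples $l,y\in U^k$ and a form $\Phi\in S^dU$ with the following properties. The forms $l_j^{d-1}$ are linearly independent. For every $F\in S^dU$ with $\|F\|\le1$ there are $\xi,t\in\ker J$ and $b\in U^k$ such that
\[
Q(\xi,\xi)=\Phi,\qquad \|F-J(b)-Q(\xi,y+t)\|=O(u\,2^{-T}).
\]
\end{proposition}

It is essential that $l$, $y$ and $\Phi$ do not depend on $F$.

\begin{proof}
Write $l^0,\xi^0,\nu,\Theta,E,A$ for the data of Lemma~\ref{lem:switch}, and $W_0$ for the span of the $(l^0_j)^{d-1}$. Put
\[
D=\dim S^dU,\quad e=k_0u,\quad h=\lfloor D/e\rfloor-e,\quad k=hk_0,\quad g=D-he.
\]
Then $e^2\le g<e^2+e$. If $u$ exceeds a constant $u_0(d)$, then $h\asymp u^{d-1}$ and
\[
h\le\frac{\dim S^{d-1}U}{k_0}-k_0,\qquad h\ge\frac D{e+1}+e+1.
\]
The first inequality holds because $k\le D/u\sim\dim S^{d-1}U/d$. The second holds because $D/(e(e+1))\asymp u^{d-2}$. Take the least $u>u_0(d)$ with $h\ge2g^2T$. Then $u^{d-5}\asymp T$.

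Let $\gamma_1,\dots,\gamma_h\in\GL(U)$ be general. By Lemma~\ref{lem:translates}, the sums $\sum\gamma_iW_0$ and $E'=\sum\gamma_iE$ are direct, and $\sum\gamma_i(E+\CC A)=S^dU$. So $S^dU/E'$ has dimension $g$, and some $g$ of the forms $\gamma_iA$ give a basis of it. For a given set of $g$ indices this is an open condition on $(\gamma_1,\dots,\gamma_h)$, and these conditions are permuted transitively by the symmetric group. Hence \emph{any} $g$ of the forms $\gamma_iA$ give a basis.

Identify $S^dU/E'$ with the orthogonal complement of $E'$. Choose a basis $\beta_1,\dots,\beta_{2g}$ of it over $\mathbb R$, orthogonal for the real inner product, with $1\le\|\beta_\alpha\|\le2$. Choose disjoint subsets $I_{\alpha j}\subset\{1,\dots,h\}$ of size $g$, for $1\le\alpha\le2g$ and $1\le j\le T$. There are scalars $a_i$ such that
\[
\sum_{i\in I_{\alpha j}}a_i\,\gamma_iA\equiv2^{-j}\beta_\alpha\pmod{E'}.
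\]
Set $a_i=0$ for the unused indices. Define, by concatenating tuples,
\[
l=(\gamma_il^0)_i,\qquad y=(a_i\gamma_i\nu)_i,\qquad \xi=(s_i\gamma_i\xi^0)_i,
\]
where the $s_i$ are signs. Then $\xi\in\ker J$, and $\Phi=Q(\xi,\xi)$ does not depend on the signs. If $s_i=s_{\alpha j}$ for all $i\in I_{\alpha j}$, then
\[
Q(\xi,y)=\sum_is_ia_i\,\gamma_iA\equiv\sum_\alpha\Big(\sum_js_{\alpha j}2^{-j}\Big)\beta_\alpha\pmod{E'}.
\]

Now write $F\equiv\sum x_\alpha\beta_\alpha$ modulo $E'$. Then $x_\alpha\in[-1,1]$, and we choose the signs as in \eqref{eq:digits}. The form $F-Q(\xi,y)$ lies within $2\sqrt{2g}\,2^{-T}$ of $E'$. Whatever the signs, every element of $E'$ equals $J(b)+Q(\xi,t)$ for some $b\in U^k$ and $t\in\bigoplus_i\gamma_i\Theta\subset\ker J$.
\end{proof}

\section{New methods for tensor approximation: linear spaces of forms}\label{sec:linear}

\subsection{The product construction}\label{sec:product}
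We must remove the terms of order less than five in \eqref{eq:taylor}. We do so by adding copies of the configuration, indexed by a weighted set whose moments vanish.

Let $p\ge2$. Let $Z\subset\{0,1\}^p$ consist of the origin, the $p$ unit vectors and the vector $(1,\dots,1)$, with weights $p-1$, $-1$ and $1$ respectively. The weighted sum of any affine function over $Z$ is zero. Put
\[
\tau=\lfloor d/2\rfloor+1,\qquad \Omega=Z^\tau\subset\{0,1\}^{p\tau},
\]
and give $\omega\in\Omega$ the product weight $w_\omega$, a nonzero integer. A monomial of degree at most $d$ has degree at most one in one of the $\tau$ blocks of variables. Therefore
\begin{equation}\label{eq:moments}
\sum_{\omega\in\Omega}w_\omega P(\omega)=0\qquad\text{whenever }\deg P\le d.
\end{equation}

On the other hand, there are few relations of this kind, even in degree $d-2$. The monomials $1,z_1,\dots,z_p,z_1z_2$ form a basis of the functions on $Z$. The indicator functions of the points of $Z$ are
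\[
1-\sum_iz_i+(p-1)z_1z_2,\qquad z_i-z_1z_2,\qquad z_1z_2.
\]
Taking products gives a monomial basis of the functions on $\Omega$. Let $\cF\subset\CC^\Omega$ be the space of all $c$ such that $\sum_\omega c_\omega P(\omega)=0$ for each member $P$ of this basis of degree at least $d-1$. Since $2\tau\le d+2$, such a $P$ has at most three factors of degree less than two. Thus
\[
\rho:=\operatorname{codim}\cF=O(p^3).
\]
Expanding the indicator functions in the basis shows that, for $c\in\cF$,
\begin{equation}\label{eq:F}
\max_\omega|c_\omega|\le p^{O(1)}\max_P\Big|\sum_\omega c_\omega P(\omega)\Big|,
\end{equation}
where $P$ ranges over the monomials of degree at most $d-2$.

Assume now that
\begin{equation}\label{eq:fit}
u(p\tau+1)\le m.
\end{equation}
Label some of the basis vectors of $V$ as $x_{aj}$, with $1\le a\le u$ and $0\le j\le p\tau$. Let $\cX$ be the set of the $m-u$ basis vectors of $V$ other than $x_{10},\dots,x_{u0}$. For $\omega\in\Omega$ define
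\[
\iota_\omega\colon U\to V,\qquad e_a\mapsto x_{a0}+\sum_{j\ge1}\omega_jx_{aj},
\]
and extend $\iota_\omega$ to forms. By \eqref{eq:moments},
\begin{equation}\label{eq:cancel}
\sum_\omega w_\omega\,\iota_\omega F=0\qquad\text{for every }F\in S^dU.
\end{equation}

The next lemma says that the copies are nevertheless almost independent. Consider forms $F_\omega\in S^dU$ and $G_{\omega,x}\in S^{d-1}U$, for $\omega\in\Omega$ and $x\in\cX$, and put
\begin{equation}\label{eq:R}
R=\sum_{\omega\in\Omega}\Big(\iota_\omega F_\omega+\sum_{x\in\cX}x\,\iota_\omega G_{\omega,x}\Big).
\end{equation}
Call the family \emph{admissible} if every coefficient of $F_\omega$, of $G_{\omega,x}$ and of $\omega_jG_{\omega,x_{aj}}$ (for $j\ge1$) belongs to $\cF$ as a function of $\omega$.

\begin{lemma}\label{lem:independent}
In an admissible family, all the forms $F_\omega$ and $G_{\omega,x}$ have norm at most $m^{O(1)}\|R\|$. In particular, $R$ determines the family.
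\end{lemma}

\begin{proof}
The norm of a form agrees with its largest coefficient up to a factor $m^{O(1)}$. Suppose first that $H_\omega\in S^eU$ has coefficients in $\cF$, where $e=d-2$ or $e=d$. The substitution $x_{aj}\mapsto e_az_j$ turns $\sum\iota_\omega H_\omega$ into
\[
\sum_\omega H_\omega\cdot\Big(z_0+\sum_{j\ge1}\omega_jz_j\Big)^e.
\]
Up to multinomial factors, the coefficients of this polynomial are all the moments of degree at most $e$ of the coefficients of $H_\omega$. So \eqref{eq:F} gives
\begin{equation}\label{eq:H}
\max_\omega\|H_\omega\|\le m^{O(1)}\Big\|\sum_\omega\iota_\omega H_\omega\Big\|.
\end{equation}

Write $\partial_a$, $\partial_{aj}$ and $\partial_x$ for the derivatives with respect to $e_a$, $x_{aj}$ and $x$. We have $\partial_{a0}\iota_\omega=\iota_\omega\partial_a$, and $\partial_{aj}\iota_\omega=\omega_j\iota_\omega\partial_a$ for $j\ge1$. Since $\omega_j^2=\omega_j$, the Leibniz rule gives, for $j\ge1$,
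\[
(\partial_{aj}-\partial_{a0})\partial_{bj}R=\sum_\omega\iota_\omega\big((\omega_j-1)\,\partial_aG_{\omega,x_{bj}}+\omega_j\,\partial_bG_{\omega,x_{aj}}\big).
\]
For a basis vector $x$ that is not one of the $x_{aj}$, we have
\[
\partial_{a0}\partial_xR=\sum_\omega\iota_\omega\partial_aG_{\omega,x}.
\]
By admissibility, \eqref{eq:H} applies to both right-hand sides. In the first, the form in parentheses is $-\partial_aG_{\omega,x_{bj}}$ if $\omega_j=0$, and $\partial_bG_{\omega,x_{aj}}$ if $\omega_j=1$. As $a$ and $b$ are arbitrary, every first derivative of every $G_{\omega,x}$ has norm at most $m^{O(1)}\|R\|$. By Euler's formula, so does $G_{\omega,x}$. By \eqref{eq:R}, the same holds for $\sum\iota_\omega F_\omega$, and one more use of \eqref{eq:H} bounds the $F_\omega$.
\end{proof}

\begin{proposition}\label{prop:space}
Take $T,u,k,g$ as in Proposition~\ref{prop:gadget}, and assume \eqref{eq:fit}. There is a subspace $\cL\subset S^dV$ whose dimension $s$ satisfies
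\[
(km+g)(|\Omega|-2\rho)\le s\le(km+g)|\Omega|,
\]
such that every $R\in\cL$ lies within $m^{O(1)}2^{-T}\|R\|$ of a form of rank at most $k|\Omega|$.
\end{proposition}

\begin{proof}
Let $W\subset S^{d-1}U$ be the span of the $l_j^{d-1}$, which has dimension $k$. Let $\cL$ consist of the forms \eqref{eq:R} given by admissible families with all $G_{\omega,x}\in W$. For each $\omega$ there are $(ku+g)+k(m-u)=km+g$ coordinates. Admissibility imposes at most $2\rho$ linear conditions on each coordinate, viewed as a function of $\omega$. With Lemma~\ref{lem:independent}, this gives the bounds on $s$.

Let $0\ne R\in\cL$. Choose a positive $\Lambda\le m^{O(1)}\|R\|$ bounding all the $\|F_\omega\|$. Apply Proposition~\ref{prop:gadget} to $F_\omega/(\Lambda w_\omega)$, obtaining $\xi^\omega,t^\omega,b^\omega$. Since $G_{\omega,x}\in W$, there is $c^\omega\in V^k$ with
\[
d\sum_j(\iota_\omega l_j)^{d-1}c^\omega_j=\frac1{\Lambda w_\omega}\sum_{x\in\cX}x\,\iota_\omega G_{\omega,x}.
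\]
Put
\begin{equation}\label{eq:output}
\begin{split}
v_{\omega,j}&=\iota_\omega\big(l_j+\varepsilon^2\xi^\omega_j+\varepsilon^3(y_j+t^\omega_j)+\varepsilon^5b^\omega_j\big)+\varepsilon^5c^\omega_j,\\
R_\varepsilon&=\Lambda\varepsilon^{-5}\sum_{\omega\in\Omega}w_\omega\sum_{j=1}^kv_{\omega,j}^d.
\end{split}
\end{equation}
By \eqref{eq:taylor}, the part of $\sum_jv_{\omega,j}^d$ of order less than five is the image under $\iota_\omega$ of $\sum l_j^d+\varepsilon^3J(y)+\varepsilon^4\Phi/2$. This form does not depend on $\omega$, so its contributions cancel by \eqref{eq:cancel}. Hence $R_\varepsilon$ is a polynomial in $\varepsilon$, and its constant term satisfies
\[
R_0-R=\sum_\omega\iota_\omega\Big(\Lambda w_\omega\big(J(b^\omega)+Q(\xi^\omega,y+t^\omega)\big)-F_\omega\Big).
\]
The right-hand side has norm at most $m^{O(1)}2^{-T}\|R\|$. It remains to take $\varepsilon>0$ small enough.
\end{proof}

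When $p$ is large, $s$ exceeds the number $km|\Omega|$ of parameters used. This surplus is what we now spread over $S^dV$.

\subsection{Random translates}
Lemma~\ref{lem:translates} is not sufficient here. The error in Proposition~\ref{prop:space} is proportional to $\|R\|$, so we must write $f$ as a sum of translates of elements of $\cL$ of controlled norm.

\begin{lemma}\label{lem:fourth}
If $a,b\in S^dV$ are unit vectors and $\gamma$ is a Haar-distributed unitary transformation of $V$, then $\EE|\langle\gamma a,b\rangle|^4=O(N^{-2})$.
\end{lemma}

\begin{proof}
We have $\langle\gamma a,b\rangle^2=\langle\gamma(a\otimes a),b\otimes b\rangle$. By Pieri's rule, $S^dV\otimes S^dV$ is the sum of the pairwise non-isomorphic irreducible modules with highest weights $(2d-i,i)$, $0\le i\le d$. Each has dimension $\asymp m^{2d}\asymp N^2$. By Schur orthogonality, the expectation is at most the inverse of the least of these dimensions.
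\end{proof}

\begin{proposition}\label{prop:fill}
Let $\cL\subset S^dV$ be any subspace of dimension $s\ge1$, and suppose that $\eta=(s^2/N)^{1/3}\le1/2$. Put $h=\lfloor(1-\eta)N/s\rfloor$ and let $\gamma_1,\dots,\gamma_h$ be independent Haar-distributed unitary transformations of $V$. With probability at least $1/2$, there is a set $\cM$ of $O(\eta N)$ monomials such that every $f\in S^dV$ can be written as
\begin{equation}\label{eq:fill}
f=\sum_{i=1}^h\gamma_iR_i+\sum_{\mu\in\cM}c_\mu\mu,\qquad R_i\in\cL,\quad\|R_i\|\le N^{O(1)}\|f\|.
\end{equation}
\end{proposition}

\begin{proof}
Let $P_i$ be the orthogonal projection onto $\gamma_i\cL$. Put
\[
\Pi=\sum_{i=1}^hP_i,\qquad\lambda=\eta^2,\qquad K=\lambda(\lambda+\Pi-P_h)^{-1}.
\]
We show that $\Pi$ has few eigenvalues below $\lambda$.

We have $0\le K\le I$, and $K$ is the identity on a subspace of dimension at least $N-hs\ge\eta N$. Its distribution is invariant under conjugation by the unitary group of $V$. Schur's lemma gives $\EE K=\kappa I$ with $\kappa\ge\eta$.

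Replace one of $\gamma_1,\dots,\gamma_{h-1}$ by an independent copy, and let $\Delta$ be the resulting change in $K$. Deleting one projection changes $K$ by an operator of rank at most $s$ and norm at most $1$. So $\Delta$ has a spectral decomposition $\sum\delta_\alpha z_\alpha z_\alpha^*$ with $\sum|\delta_\alpha|\le2s$. The distribution of $\Delta$ is also invariant under conjugation. For unit vectors $a,b$ and an independent Haar-distributed $\gamma$, the inequalities of Minkowski and Cauchy--Schwarz and Lemma~\ref{lem:fourth} give
\[
\EE|\langle\Delta a,b\rangle|^2=\EE\Big|\sum_\alpha\delta_\alpha\langle\gamma a,z_\alpha\rangle\langle z_\alpha,\gamma b\rangle\Big|^2=O(s^2/N^2).
\]
The Efron--Stein inequality \cite[Theorem 3.1]{BLM} bounds the variance of a function of independent variables by half the sum of the mean square changes caused by resampling one variable. Hence
\[
\EE|\langle(K-\kappa I)a,b\rangle|^2=O(hs^2/N^2)=O(s/N).
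\]

Let $B\colon\CC^s\to S^dV$ be an isometry onto $\gamma_h\cL$, depending only on $\gamma_h$, and put $M=B^*KB$. Since $K$ is independent of $\gamma_h$, the expected squared Frobenius norm of $M-\kappa I$ is $O(s^3/N)=O(s\eta^3)$. So $M$ has on average $O(s\eta)$ eigenvalues below $\eta/2$. As $P_h=BB^*$, the Woodbury identity gives
\[
\tr\big(P_h(\lambda+\Pi)^{-1}\big)=\tr\big(M(\lambda+M)^{-1}\big).
\]
Each eigenvalue of $M$ that is at least $\eta/2$ contributes at least $1-2\eta$ to this trace, and the others contribute nonnegatively. Its expectation is therefore at least $s(1-O(\eta))$. By symmetry the same holds for each $P_i$. Since $hs\ge(1-2\eta)N$, summing over $i$ gives
\[
\EE\tr\big(\lambda(\lambda+\Pi)^{-1}\big)=N-\EE\tr\big(\Pi(\lambda+\Pi)^{-1}\big)=O(\eta N).
\]
By Markov's inequality, with probability at least $1/2$ the operator $\Pi$ has $O(\eta N)$ eigenvalues below $\lambda$.

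Let $H$ be the sum of the other eigenspaces. Choose monomials $\cM$ whose classes form a basis of $S^dV/H$ with determinant of maximal modulus. By Cramer's rule, the class of every monomial has coordinates of modulus at most $1$ in this basis. So $f=f'+\sum_{\mu\in\cM}c_\mu\mu$ with $f'\in H$ and $\|f'\|\le N^{O(1)}\|f\|$. Finally $f'=\Pi z$ with $\|z\|\le\|f'\|/\lambda\le N\|f'\|$, and we take $R_i=\gamma_i^{-1}P_iz$.
\end{proof}

\subsection{Statement and proof of the main result}

\begin{algorithm}[Approximation below the generic rank]\label{alg:main}
\hfill\par
\textbf{Input:} $f\in S^dV$ and an integer $1\le L\le n^{d/12-1}$.
\begin{enumerate}
\item Put $T=L+\lceil(\log_2m)^2\rceil$, construct the switches of Proposition~\ref{prop:gadget}, and put $\delta=g/(km)$.
\item Take the least $p\ge2$ with $2\rho\le\delta|\Omega|/4$, and construct the space $\cL$ of Proposition~\ref{prop:space}.
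\item Draw $\gamma_1,\dots,\gamma_h$ and select the monomials $\cM$ as in Proposition~\ref{prop:fill}.
\item Solve the linear system \eqref{eq:fill} for the $R_i$ and the $c_\mu$.
\item Replace each $R_i$ by the sum of powers \eqref{eq:output}. Write each monomial in $\cM$ as a combination of $2^{d-1}$ powers, by polarization.
\item Check \eqref{eq:approx} and \eqref{eq:main}. If either fails, start again.
\end{enumerate}
\par\textbf{Output:} An approximate Waring decomposition of $f$ of subgeneric length.
\end{algorithm}

Steps (1)--(3) do not depend on $f$.

\begin{theorem}\label{thm:main}
For every $d\ge13$ there is $n_0$ with the following property. Let $n\ge n_0$ and let $L$ be an integer with $1\le L\le n^{d/12-1}$. For every $f\in S^d\CC^{n+1}$ there are $c_i\in\CC$ and $v_i\in\CC^{n+1}$ such that
\[
\Big\|f-\sum_{i=1}^rc_iv_i^d\Big\|\le2^{-L}\|f\|,\qquad r\le\Big(1-\frac1{n^2L}\Big)\frac1{n+1}\binom{n+d}{d}.
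\]
If $f$ has coefficients in $\QQ(\sqrt{-1})$, then Algorithm~\ref{alg:main} finds such $c_i$ and $v_i$ over $\QQ(\sqrt{-1})$, in expected time polynomial in $n$ and the bit size of $f$.
\end{theorem}

\begin{proof}
We postpone the running time to Section~\ref{sec:bits}. All the estimates below are uniform in $L$.

We first bound the parameters. We have $u^{d-5}\asymp T=O(m^{d/12-1})$. Since $d-5\ge8$, it follows that
\[
u=O(m^{1/12}),\qquad u^8=O(m^{d/12-1}),\qquad\delta^{-1}\asymp mTu^2=O(m^{d/12}u^2).
\]
Since $\rho=O(p^3)$ and $|\Omega|=(p+2)^\tau$, the choice of $p$ gives $p^{\tau-3}=O(\delta^{-1})$. Now $\delta^{-1}=O(m^{(d+2)/12})$ and $\tau-3\ge(d-5)/2$, so $p=O(m^{5/16})$. Thus \eqref{eq:fit} holds for large $n$.

As $\tau\ge7$, we have $|\Omega|=O(\delta^{-7/4})$. As $km=g/\delta$, we get $s=O(u^2\delta^{-11/4})$. The number $\eta=(s^2/N)^{1/3}$ therefore satisfies
\[
\Big(\frac{m\eta}{\delta}\Big)^3=O\big(u^4\delta^{-17/2}m^{3-d}\big)=O\big(u^{21}m^{3-7d/24}\big)=O\big(m^{3/8-7d/96}\big).
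\]
The last exponent is negative, so
\begin{equation}\label{eq:eta}
\eta=o(\delta/m).
\end{equation}
In particular Proposition~\ref{prop:fill} applies.

Next we count the terms. Since $\delta\le1$, Proposition~\ref{prop:space} gives
\[
s\ge km|\Omega|(1+\delta)(1-\delta/4)\ge km|\Omega|(1+\delta/2).
\]
There are at most $N/s$ forms $R_i$ in \eqref{eq:fill}. Together they cost at most
\[
\frac Ns\,k|\Omega|\le\frac{N}{m(1+\delta/2)}\le\Big(1-\frac\delta3\Big)\frac Nm
\]
powers. By \eqref{eq:eta}, the monomials cost $O(\eta N)=o(\delta N/m)$ powers. Hence $r\le(1-\delta/4)N/m$ for large $n$. Moreover $\delta^{-1}=O(m^{7/6}L\log^2m)$, so $\delta/4\ge1/(n^2L)$ for large $n$.

Finally, the total error is at most
\[
m^{O(1)}2^{-T}\sum_i\|R_i\|\le m^{O(1)}2^{-(\log_2m)^2}\,2^{-L}\|f\|,
\]
which is at most $2^{-L}\|f\|$ for large $n$.
\end{proof}

\section{Degree bounds for equations of secant varieties}\label{sec:equations}

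Theorem~\ref{thm:main} says that a secant variety of codimension about $N/(n^2L)$ is a $2^{-L}$-net of $\PP(S^dV)$. A hypersurface of small degree cannot contain such a net.

\begin{corollary}
Let $d,n,L$ be as in Theorem~\ref{thm:main}, and let $r\ge(1-\frac1{n^2L})\frac Nm$. Every nonzero homogeneous polynomial vanishing on $\sigma_r$ has degree at least $2^{L-1}$.
\end{corollary}

\begin{proof}
Let $P$ be such a polynomial, of degree $D$, and let $f$ maximize $|P|$ on the unit sphere. By Theorem~\ref{thm:main}, $P$ has a zero on the sphere at an angle $\alpha\le\arcsin2^{-L}\le2^{1-L}$ from $f$. On the great circle through these two points, $P$ is a trigonometric polynomial of degree at most $D$. By Bernstein's inequality its derivative is bounded by $D|P(f)|$. Hence $D\alpha\ge1$.
\end{proof}

In particular, a flattening whose minors give a nonzero equation for such a secant variety has size at least $2^{L-1}$. This applies to all the matrices obtained from vector bundles in \cite{OO}.

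\section{Implementation in exact arithmetic}\label{sec:bits}

We finish the proof of Theorem~\ref{thm:main} by carrying out Algorithm~\ref{alg:main} over $\QQ(\sqrt{-1})$. All spaces involved have dimension $m^{O(1)}$, and the inner product is rational in the monomial basis. Apart from the four choices discussed below, the algorithm consists of a bounded number of rounds of linear algebra and of the expansions \eqref{eq:digits}. These take polynomial time and produce numbers of polynomial bit size.

\subsection{The general switches}
Proposition~\ref{prop:gadget} needs the $\gamma_i$ to be invertible, two sums to be direct, and each of the $2gT$ sets $I_{\alpha j}$ to give a basis. These conditions hold outside a hypersurface of degree $m^{O(1)}$ in the entries of the $\gamma_i$. By the Schwartz--Zippel lemma, random integer entries with $O(\log m)$ bits satisfy them with probability at least $1/2$. They can be checked by computing ranks.

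\subsection{The random translates}
In step (3) we use matrices over $\QQ(\sqrt{-1})$ within $N^{-C}$ of Haar-distributed unitary matrices, for a large constant $C$. They are obtained, with probability close to $1$, by approximately orthonormalizing rounded Gaussian matrices. Exact unitarity is not needed: these matrices send powers to powers and change norms on $S^dV$ by a factor of at most $2$.

The projections $P_i$ onto the resulting spaces are computed exactly. The rounding moves the eigenvalues of $\Pi$ by less than $\lambda/2$. Symmetric Gaussian elimination finds a subspace $H_0$ of maximal dimension on which the Hermitian form of $\Pi-\lambda/2$ is positive definite. With probability bounded away from zero, it has codimension $O(\eta N)$. We take $H=\Pi H_0$ in place of the sum of eigenspaces. It has the same dimension as $H_0$, and each $f'\in H$ equals $\Pi z$ with $\|z\|\le2\|f'\|/\lambda$. This is all that the proof of Proposition~\ref{prop:fill} uses.

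\subsection{The monomials}
A maximal determinant is not needed either. Start with any monomial basis of $S^dV/H$. As long as some monomial has a coordinate of modulus greater than $2$, exchange it for the corresponding basis element. Each exchange at least doubles the modulus of a nonzero minor of a fixed matrix of polynomial bit size. So the process stops after polynomially many exchanges, with all coordinates of modulus at most $2$.

\subsection{The small parameter}
The form $R_\varepsilon$ in \eqref{eq:output} is a polynomial in $\varepsilon$ of degree less than $5d$, with coefficients of polynomial bit size. Hence $\|R_\varepsilon-R_0\|\le2^{-T}\|R\|$ for $\varepsilon=2^{-j}$ with $j$ polynomially bounded.

Each trial of the algorithm thus takes polynomial time and succeeds with probability bounded below by a positive constant. The test in step (6) is exact, so the output is always correct and the expected running time is polynomial.

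\end{document}
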